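\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{The topological Torelli theorem via one correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A smooth projective curve $C$ of genus $g\geq 2$ over an algebraically closed field $k$ can be recovered from its Jacobian $X$ and the theta divisor $\Theta$. Weissauer [W1] found a sheaf theoretic form of this theorem of Torelli: the surface $C-C$ is, up to translation, the support of a distinguished summand of the convolution square of the intersection complex of $\Theta$. This note gives a short proof of his result, for all curves and in every characteristic. We map the convolution square to its analogue for the curve, check that the map is bijective on one cohomology sheaf, and apply Schur's lemma.

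\bigskip
Put $n=g-1$ and $\Lambda=\overline\Q_l$, with $l$ invertible in $k$. Tate twists are omitted. Fix an Abel--Jacobi embedding $C\subset X$, let $\Theta$ be the sum of $n$ copies of $C$, and let $\kappa$ be the point with $\Theta=\kappa-\Theta$. We write $\delta_Y$ for the perverse intersection complex of a subvariety $Y$, and $M*N$ for the derived direct image of $M\boxtimes N$ under the addition of $X$. As recalled below, there is a decomposition
$$ K\ :=\ \delta_\Theta*\delta_\Theta\ \cong\ \bigoplus_i B_i[m_i] $$
with irreducible perverse sheaves $B_i$. These are the \emph{coefficients} $A_{\nu,\mu}$ of [W1], with $\mu=-m_i$. (The quotient ring used there discards the copies of $\delta_X$. This makes no difference here, since $\cH^{-1}(\delta_X)=0$.)

\bigskip
{\bf Theorem} ([W1], for $g\geq 3$): {\it Let $g\geq 2$. The cohomology sheaf $\cH^{-1}(B_i)$ is nonzero for exactly one index $i$. For this index $m_i=0$, the perverse sheaf $A=B_i$ has support $\kappa+C-C$, and
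$$ \cH^{-1}(A)\ \cong\ H^1(C)\otimes\delta_{\{\kappa\}}\ . $$
Thus $A$ is singled out among all coefficients by this formula, and equally by the condition that $\cH^{-1}(A)$ be nonzero and nonconstant.}

\bigskip
Torelli's theorem follows. Consider
$$ f:C\times C\to\kappa+C-C\ ,\qquad f(x,y)=\kappa+x-y\ . $$
Its differential is injective whenever $x$ and $y$ have different canonical images, so $f$ is generically \'etale. Step 1 below shows that $f$ has degree $1$ or $2$, and that $A$ is generically the rank one local system whose monodromy defines this covering. Hence an isomorphism $(X,\Theta)\cong(X',\Theta')$ of Jacobians induces a birational map between $C\times C$ and $C'\times C'$, compatible with $f$ and $f'$. This map and its inverse are morphisms, because both surfaces are smooth and embed in abelian varieties ([M1], 3.1). The reduced fibers over $\kappa$ and $\kappa'$ are the diagonals, so $C\cong C'$.

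\bigskip
\underbar{Remark}: The proof in [W1] finds $A$ inside $K$ by combining Martens' theorem, the decomposition of convolution products by representations of symmetric groups, and a Riemann--Roch duality modulo constant sheaves. It is written for non-hyperelliptic curves, and refers to [W2] for details and for the hyperelliptic case. Here the morphism of step 3 replaces all three tools, and nothing is needed about the singular locus of $\Theta$. The plan of comparing the sheaves $\cH^{-1}$, and their values in steps 1 and 2, come from [W1]. Step 4 is a case of the curve lemma of [W2], 3.2, which we prove directly by adjunction, in the manner of [BBD], 4.2.6.

\bigskip
Besides base change and duality, we use three general facts on perverse sheaves.
\begin{itemize}
\item[(a)] If $h$ is a morphism of projective varieties with smooth source, then $Rh_*\Lambda$ is a direct sum of shifts of irreducible perverse sheaves. This is the decomposition theorem ([BBD], 5.3.8, 5.4.5, and the spreading out of \S 6). By Krull--Schmidt the terms are unique up to isomorphism, and any direct summand is isomorphic to the sum of some of them.
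\item[(b)] For $j>-\dim Y$ the support of $\cH^j(\delta_Y)$ is empty or has dimension $<-j$ ([BBD], 2.1.9).
\item[(c)] If $h$ is smooth and surjective with geometrically connected fibers of dimension one, then $h^*[1]$ takes irreducible perverse sheaves to irreducible perverse sheaves ([BBD], 4.2.5, 4.2.6).
\end{itemize}
About $\Theta$ we use that no nonzero translation preserves it, and that the sum map $p:S\to\Theta$ from the smooth variety $S=C^n/\Sigma_n$ is birational ([M2], 6.6 and 5.1).

\bigskip
Write $\delta=\delta_\Theta$, and let $U\subset\Theta$ be a dense open set over which $p$ is an isomorphism. By (a), $\delta$ is a direct summand of $Rp_*\Lambda[n]$. We scale the inclusion and the projection to be the identity over $U$. The projection, composed with $\Lambda_\Theta[n]\to Rp_*\Lambda[n]$, and the adjoint of the inclusion are morphisms
$$ u:\Lambda_\Theta[n]\to\delta\ ,\qquad v:p^*\delta\to\Lambda_S[n]\ . $$
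They satisfy $v\circ p^*u=1$, since this endomorphism of $\Lambda_S[n]$ is a scalar and is the identity on $U$.

Let $q:C^n\to S$ be the quotient map. As $\Lambda_S$ is a summand of $q_*\Lambda$, the complex $\delta$ is a summand of $R(pq)_*\Lambda[n]=\delta_C^{*n}$. So $K$ is a summand of $\delta_C^{*2n}$, and (a) gives the decomposition of $K$ used above.

\bigskip
\underbar{Proof of the theorem}: Put $L=Rf_*\Lambda[2]$, viewed as a complex on $X$.

\bigskip
1) The fiber of $f$ over $\kappa$ is the diagonal. If two distinct points $(x,y)$ and $(x',y')$ lie in one of the other fibers, then $x+y'$ and $x'+y$ are distinct, linearly equivalent divisors. In that case $C$ is hyperelliptic, say with involution $\sigma$, and $(x',y')=(\sigma y,\sigma x)$. In particular the other fibers are finite. Therefore the self-dual complex $L$ is perverse, and $\cH^{-1}(L)=H^1(C)\otimes\delta_{\{\kappa\}}$. By (a), $L$ is semisimple.

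If $C$ is not hyperelliptic, put $L'=L$. Otherwise let $L'$ be the summand of $L$ on which the involution $(x,y)\mapsto(\sigma y,\sigma x)$ acts by $-1$. On the diagonal this involution is $\sigma$, and $H^1(C)^\sigma=H^1(\Proj^1)=0$. So in both cases $\cH^{-1}(L')=\cH^{-1}(L)$, and $L'$ has generic rank one on the surface $\kappa+C-C$. We define $A$ to be the unique irreducible summand of $L'$ whose support is this surface. The other summands are supported in points, because a summand supported on a curve would have $\cH^{-1}\neq0$ along that curve. Hence
$$ \boxed{\ \cH^{-1}(A)\ =\ \cH^{-1}(L)\ =\ H^1(C)\otimes\delta_{\{\kappa\}}\ }\ . $$

\bigskip
2) Since $\Theta=\kappa-\Theta$, we have $K\cong Rd_*(\delta\boxtimes\delta)$ for the map $d(x,y)=\kappa+x-y$ on $X\times X$. Writing $T_z$ for translation by $z$, we get
$$ \cH^{-1}(K)_{\kappa+z}\ =\ H^{-1}\bigl((\Theta-z)\cap\Theta,\ T_z^*\delta\otimes\delta\bigr)\ . $$
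For every closed subset $Y\subset X$ of dimension $<n$,
\begin{equation}
H^{-1}(Y,\ T_z^*\delta\otimes\delta)=0\ . \tag{$*$}
\end{equation}
Indeed, stratify $Y$ so that the cohomology sheaves of both factors are lisse on the strata. On a connected stratum of dimension $e$, both factors lie in degrees $\leq -e-1$ by (b). The compactly supported cohomology of their tensor product on this stratum therefore vanishes in degrees above $2e+2(-e-1)=-2$. This proves $(*)$.

For $z\neq0$ we may take $Y=(\Theta-z)\cap\Theta$. Thus $\cH^{-1}(K)$ is supported in $\kappa$. To find its stalk, consider
$$ H^{2n-1}_c(U)\xrightarrow{\ \alpha\ }H^{-1}(\Theta,\Lambda[n]\otimes\delta)
\xrightarrow{\ \beta\ }H^{-1}(\Theta,\delta\otimes\delta)
\xrightarrow{\ \gamma\ }H^{2n-1}(S)\ . $$
Here $\alpha$ is extension by zero, $\beta$ is induced by $u\otimes1$, and $\gamma$ is pullback to $S$ followed by $v\otimes v$.
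\begin{itemize}
\item $\beta\alpha$ is surjective, by $(*)$ for $z=0$ and $Y=\Theta\setminus U$.
\item $\gamma\beta$ is injective. Since $v\circ p^*u=1$, it is the map on $H^{n-1}$ induced by the split inclusion $\delta\to Rp_*\Lambda[n]$.
\item $\gamma\beta\alpha$ is surjective. It is extension by zero from $U$ to $S$. Its Poincar\'e dual is the restriction $H^1(S)\to H^1(U)$, which is injective as $S$ is smooth.
\end{itemize}
The first two statements show that $\gamma$ is injective, and the third that it is surjective:
$$ \boxed{\ \gamma:\ \cH^{-1}(K)_\kappa\ \xrightarrow{\ \sim\ }\ H^{2n-1}(S)\ }\ . $$

\bigskip
3) Put $Z=C\times C\times C^{n-1}$ and consider the correspondence
$$ C\times C\ \xleftarrow{\ pr\ }\ Z\ \xrightarrow{\ h\ }\ \Theta\times\Theta\ ,\qquad
h(x,y,w)=\bigl(pq(x,w),\ pq(y,w)\bigr)\ , $$
where $pr(x,y,w)=(x,y)$. The points of $w$ cancel in the difference, so $d\circ h=f\circ pr$. Applying $v$ to both factors gives $h^*(\delta\boxtimes\delta)\to\Lambda_Z[2n]$, or equivalently $\delta\boxtimes\delta\to Rh_*\Lambda[2n]$. Apply $Rd_*$, and then integrate over $C^{n-1}$ by the trace map $Rpr_*\Lambda[2n-2]\to\Lambda$. The result is a morphism
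$$ \varphi:\ K\longrightarrow Rf_*Rpr_*\Lambda[2n]\longrightarrow Rf_*\Lambda[2]=L\ . $$
The fiber of $Z$ over $\kappa$ is $\{x=y\}=C\times C^{n-1}$. By proper base change, $\varphi$ induces on the stalks of $\cH^{-1}$ at $\kappa$ the composite
$$ \cH^{-1}(K)_\kappa\xrightarrow{\ \gamma\ }H^{2n-1}(S)\xrightarrow{\ q^*\ }
H^{2n-1}(C\times C^{n-1})\xrightarrow{\ \int\ }H^1(C)\ . $$
By the K\"unneth formula $H^{2n-1}(C^n)=H^1(C)^{\oplus n}$. The group $\Sigma_n$ permutes the $n$ coordinates, without signs, since each K\"unneth term has only one odd factor. The map $q^*$ is an isomorphism onto the invariants, which form the diagonal copy of $H^1(C)$, and $\int$ is the first coordinate. So the composite is bijective. Both sheaves vanish away from $\kappa$, hence
$$ \boxed{\ \cH^{-1}(\varphi):\ \cH^{-1}(K)\ \xrightarrow{\ \sim\ }\ \cH^{-1}(L)\ }\ . $$

\bigskip
4) Call a complex lisse if its cohomology sheaves are lisse on all of $X$. A lisse perverse sheaf is concentrated in degree $-g$. We claim
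$$ \boxed{\ m_i\neq0\ \Longrightarrow\ B_i\ \mbox{is lisse}\ }\ . $$

\underbar{Proof of the claim}: We show by induction on $r$ that an irreducible perverse sheaf $B$ is lisse if $B[m]$ is a summand of $\delta_C^{*r}$ for some $m\neq0$. The case $r=1$ is empty, and $r=2n$ gives the claim. As $\delta_C^{*r}$ is self-dual, we may assume $m>0$. By (a), $B[m]$ is a summand of $\delta_C*P[m']$, where $P$ is irreducible perverse and $P[m']$ is a summand of $\delta_C^{*(r-1)}$. We have
$$ \delta_C*P=R\pi_*s^*P[1]\ , $$
where $\pi,s:C\times X\to X$ are given by $\pi(c,x)=x$ and $s(c,x)=x-c$. If $P$ is lisse, then so are $\delta_C*P$ and $B$, because $\pi$ is smooth and proper. Otherwise $m'=0$ by induction, and adjunction gives a nonzero morphism
$$ \pi^*B[m]\longrightarrow s^*P[1]\ . $$
By (c), $\pi^*B[1]$ and $s^*P[1]$ are irreducible perverse sheaves. There are no morphisms of negative degree between perverse sheaves, so $m=1$ and the morphism is an isomorphism. Restriction to $\{c\}\times X$ gives $T_c^*B\cong P$ for all $c\in C(k)$. Thus $B$ is invariant under translation by the differences $c-c'$, and these generate $X(k)$. Being lisse on some nonempty open set, $B$ is lisse everywhere.

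\bigskip
\underbar{Conclusion}: By steps 1 and 3, the composite $K\to L\to A$ of $\varphi$ with the projection induces an isomorphism
$$ \bigoplus_i\cH^{-1}(B_i[m_i])\ \xrightarrow{\ \sim\ }\ \cH^{-1}(A)=H^1(C)\otimes\delta_{\{\kappa\}}\ . $$
Choose an index $i$ whose term on the left is nonzero. This term is a skyscraper sheaf, so $B_i$ is not lisse, and $m_i=0$ by step 4. Now $B_i\to A$ is a nonzero morphism of irreducible perverse sheaves, hence an isomorphism. It follows that $\cH^{-1}(B_j[m_j])=0$ for all $j\neq i$. If $m_j=0$, this says $\cH^{-1}(B_j)=0$. If $m_j\neq0$, then $B_j$ is concentrated in degree $-g\leq-2$ by step 4, and again $\cH^{-1}(B_j)=0$. The theorem is proved. \hfill$\square$

\bigskip
\underbar{Remark}: The correspondence $Z$ expresses the classical fact that $\Theta\cap(\Theta+x-y)$, for $x,y\in C$, contains a translate of the sum of $g-2$ copies of $C$. This fact underlies Weil's proof of Torelli's theorem [We]. The morphism $\varphi$ was suggested by the Tannakian description of [W2] (see also [KW], 6.1), in which $\delta_C$ is the standard representation $V$ of $Sl(2g-2)$ or $Sp(2g-2)$ and $A$ is the adjoint representation. It imitates the contraction $\bigwedge^nV\otimes\bigwedge^nV^*\to V\otimes V^*$. For the adjoint summand of $\delta_Y*\delta_{-Y}$ for other subvarieties $Y$, see [K]. None of this theory enters the proof above.

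\bigskip\noindent
{\bf Bibliography}

\bigskip\noindent
[BBD] Beilinson A., Bernstein J., Deligne P., Faisceaux pervers, Ast\'erisque 100 (1982).

\medskip\noindent
[K] Kr\"amer T., Characteristic cycles and the microlocal geometry of the Gauss map, II, arXiv:1807.01929.

\medskip\noindent
[KW] Kr\"amer T., Weissauer R., Semisimple super Tannakian categories with a small tensor generator, arXiv:1402.5661.

\medskip\noindent
[M1] Milne J.S., Abelian varieties, in: Arithmetic Geometry, Springer (1986).

\medskip\noindent
[M2] Milne J.S., Jacobian varieties, in: Arithmetic Geometry, Springer (1986).

\medskip\noindent
[We] Weil A., Sur le th\'eor\`eme de Torelli, S\'eminaire Bourbaki, exp.\ 151 (1957), p.\ 207--211.

\medskip\noindent
[W1] Weissauer R., Torelli's theorem from the topological point of view, arXiv:math/0610460.

\medskip\noindent
[W2] Weissauer R., Brill--Noether sheaves, arXiv:math/0610923.

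\end{document}
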